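# A short completeness proof for the logic of clandestine operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naumov and Orejola proved soundness and strong completeness for a logic of distributed knowledge and clandestine operations. We give a short, self-contained proof of the same theorem, for an arbitrary set of agents. A parity condition replaces their tree of maximal consistent sets. A single instance of their main axiom scheme supplies every transition that is needed. As a by-product, the logic has the finite model property exactly when the set of agents is finite, and in that case it is decidable.

## 1. The theorem

The definitions are those of [1]. Fix a nonempty set of propositional variables and an arbitrary set $\mathcal A$ of agents. A *coalition* is any subset $C\subseteq\mathcal A$, possibly empty or infinite, and $\overline C=\mathcal A\setminus C$. The set $\Phi$ of formulas is given by
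$$\varphi::=p\mid\neg\varphi\mid\varphi\to\varphi\mid \mathsf K_C\varphi\mid\Box_C\varphi ,$$
with $\top$ and $\bot$ defined as usual.

A *clandestine game* consists of a set $W$ of states, an equivalence relation $\sim_a$ on $W$ for each agent $a$, a nonempty set $\Delta$ of operations, a mechanism $M\subseteq W\times 2^{\mathcal A}\times\Delta\times W$, and a set $\pi(p)\subseteq W$ for each variable $p$. Write $w\sim_C u$ if $w\sim_a u$ for all $a\in C$. The mechanism must satisfy two conditions.

- *Concealment:* if $(w,E,\delta,u)\in M$, then $w\sim_{\overline E}u$.
- *Nontermination:* for all $w,E,\delta$ there is $u$ with $(w,E,\delta,u)\in M$.

We have $w\Vdash p$ iff $w\in\pi(p)$, and the Boolean connectives are classical. We have $w\Vdash\mathsf K_C\varphi$ iff $u\Vdash\varphi$ for all $u\sim_C w$. Finally, $w\Vdash\Box_F\varphi$ iff there are a nonempty $E\subseteq F$ and $\delta\in\Delta$ such that
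$$u\Vdash \mathsf K_F\varphi\quad\text{whenever}\quad w\sim_F v\ \text{ and }\ (v,E,\delta,u)\in M. \tag{$*$}$$
This is the clause of [1], with "$u'\Vdash\varphi$ for all $u'\sim_F u$" written as $u\Vdash\mathsf K_F\varphi$. We call such a pair $(E,\delta)$ a *witness*.

The axioms are the propositional tautologies and the following schemes.

- **(T)** $\mathsf K_C\varphi\to\varphi$.
- **(5)** $\neg\mathsf K_C\varphi\to\mathsf K_C\neg\mathsf K_C\varphi$.
- **(Dist)** $\mathsf K_C(\varphi\to\psi)\to(\mathsf K_C\varphi\to\mathsf K_C\psi)$.
- **(Mon)** $\mathsf K_D\varphi\to\mathsf K_C\varphi$, where $D\subseteq C$.
- **(SI)** $\Box_C\varphi\to\mathsf K_C\Box_C\varphi$.
- **(CIA)** $\mathsf K_{C\cup I}\mathsf K_{A\cup I}(\mathsf K_C\varphi\to\mathsf K_{C\cup I}\psi)\to(\Box_C\varphi\to\Box_{C\cup I}\psi)$, where $C\cap(I\cup A)=\varnothing$.
- **(NT)** $\neg\Box_C\bot$.
- **(EC)** $\neg\Box_\varnothing\varphi$.

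The rules are modus ponens and two necessitation rules: from $\varphi$ infer $\mathsf K_C\varphi$, and from $\varphi$ infer $\Box_C\varphi$ if $C\ne\varnothing$. Write $\Gamma\vdash\varphi$ if $\varphi$ follows from $\Gamma$ and the theorems by modus ponens alone.

**Theorem (Naumov and Orejola [1]).** *For all $\Gamma\subseteq\Phi$ and $\varphi\in\Phi$, we have $\Gamma\vdash\varphi$ if and only if, in every clandestine game, every state satisfying all of $\Gamma$ satisfies $\varphi$.*

## 2. Previous work and what is new

The only earlier proof of this theorem that I know is the one in [1]. Its completeness part has thirteen lemmas. The states form a tree of maximal consistent sets, and knowledge is transported along paths. There are three separate consistency arguments, supported by five preliminary derivations. The hardest step [1, Lemma 12] builds two candidate sets of formulas concurrently and proves by contradiction that at least one is consistent.

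Trees are the usual tool for distributed knowledge [2]. The simplified proof of Wáng and Ågotnes [3] also takes paths of maximal consistent sets as states. An alternative is to make copies of states, as in Gargov and Passy [4] and Vakarelov [5]. In particular, for finitely many agents, Balbiani [6] turns a model with primitive group relations into a standard model by taking symmetric-difference sums over the members of each group (see also [7]). None of these works treats $\Box_C$.

The proof below makes three simplifications.

1. **The two-set argument disappears.** To defeat a proposed witness $(E,\delta)$, it suffices to check whether $\Box_E\delta$ belongs to the *starting* state. If it does not, we use $\Box_E\top$ in its place.
2. **One lemma supplies all transitions.** Lemma 3 is just the contrapositive of (CIA). It gives both nontermination and the hard direction of the truth lemma. No derived theorem about $\Box$ and no consistency argument about $\Box$ is needed.
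3. **There is no tree.** We adapt the symmetric-difference idea of [6], applying it directly to the truth values of formulas and with finite supports. This needs no paths and no intermediate model, and it covers empty and infinite coalitions without separate cases.

The rule defining the mechanism and the instance of (CIA) that we use come from [1], and Lemma 1 is a form of the standard existence lemma of modal logic. No result from the cited papers is assumed. We use only the deduction theorem and Lindenbaum's lemma of propositional logic.

## 3. Soundness

It suffices to show that the axioms are valid and that the rules preserve validity, since modus ponens also preserves truth at a state.

The axioms and rule for $\mathsf K$ are sound because each $\sim_C$ is an equivalence relation and ${\sim_C}\subseteq{\sim_D}$ for $D\subseteq C$. Axiom (SI) holds because $(*)$ depends only on the $\sim_F$-class of $w$. Axiom (NT) holds by nontermination, taking $v=w$ in $(*)$. Axiom (EC) holds because $\varnothing$ has no nonempty subset. If $\varphi$ is valid and $C\neq\varnothing$, then any pair $(C,\delta)$ witnesses $\Box_C\varphi$.

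For (CIA), suppose that $w\Vdash\mathsf K_{C\cup I}\mathsf K_{A\cup I}(\mathsf K_C\varphi\to\mathsf K_{C\cup I}\psi)$ and that $(E,\delta)$ witnesses $w\Vdash\Box_C\varphi$. Let $w\sim_{C\cup I}v$ and $(v,E,\delta,u)\in M$. Then $u\Vdash\mathsf K_C\varphi$ by $(*)$. Since $A\cup I\subseteq\overline E$, concealment gives $v\sim_{A\cup I}u$. Hence $u\Vdash\mathsf K_{C\cup I}\psi$. So the same pair witnesses $w\Vdash\Box_{C\cup I}\psi$. ∎

## 4. Completeness

"MCS" means maximal consistent set of formulas. An MCS contains all theorems and respects the Boolean connectives. Two sets *agree on* a formula if both contain it or neither does.

Suppose $\Gamma\nvdash\varphi_0$. By Lindenbaum's lemma, fix an MCS $X_0\supseteq\Gamma$ with $\varphi_0\notin X_0$. We build a game with a state that satisfies exactly the formulas in $X_0$.

**Lemma 1.** *If $X$ is an MCS and $\mathsf K_C\varphi\notin X$, then some MCS $Y$ omits $\varphi$ and agrees with $X$ on every formula $\mathsf K_D\psi$ with $D\subseteq C$.*

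*Proof.* Let $N$ be the set of formulas in $X$ of the form $\neg\mathsf K_D\psi$ with $D\subseteq C$. By (5) and (Mon), $\mathsf K_C\nu\in X$ for every $\nu\in N$. It follows that $N\nvdash\varphi$. Otherwise $\vdash\nu_1\to(\cdots\to(\nu_n\to\varphi))$ for some $\nu_1,\dots,\nu_n\in N$, and necessitation and (Dist) would give $\mathsf K_C\varphi\in X$.

Take an MCS $Y\supseteq N$ omitting $\varphi$, and let $D\subseteq C$. If $\mathsf K_D\psi\notin X$, then $\neg\mathsf K_D\psi\in N\subseteq Y$. If $\mathsf K_D\psi\in X$, then $\neg\mathsf K_D\neg\mathsf K_D\psi\in N\subseteq Y$ by (T), so $\mathsf K_D\psi\in Y$ by (5). ∎

### The states

Picture each formula $\mathsf K_D\psi$ as a lamp, initially lit if it belongs to $X_0$. Each member of $D$ has a switch that toggles this lamp, and each agent sees only her own switches.

Formally, a *state* $w$ consists of an MCS $X_w$ and, for each formula $\theta=\mathsf K_D\psi$, a finite set $s_w(\theta)\subseteq D$, such that
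$$|s_w(\theta)|\text{ is even}\iff X_w\text{ and }X_0\text{ agree on }\theta. \tag{P}$$
Let $W$ be the set of all states. It contains the state $w_0$ whose MCS is $X_0$ and whose sets $s_{w_0}(\theta)$ are all empty. Define equivalence relations by
$$w\sim_a u\iff\{\theta: a\in s_w(\theta)\}=\{\theta: a\in s_u(\theta)\}.$$

**Lemma 2.** *$\mathsf K_C\varphi\in X_w$ if and only if $\varphi\in X_u$ for all $u\sim_C w$.*

*Proof.* Suppose $\mathsf K_C\varphi\in X_w$ and $u\sim_C w$. The sets $s_w(\mathsf K_C\varphi)$ and $s_u(\mathsf K_C\varphi)$ are subsets of $C$, so they are equal by the definition of $\sim_C$. Hence $\mathsf K_C\varphi\in X_u$ by (P), and $\varphi\in X_u$ by (T).

Suppose $\mathsf K_C\varphi\notin X_w$. Take $Y$ from Lemma 1 and put $X_u=Y$. For each $\theta=\mathsf K_D\psi$, put $s_u(\theta)=s_w(\theta)$ if $X_w$ and $Y$ agree on $\theta$. If they disagree, then $D\not\subseteq C$, so we may choose $a\in D\setminus C$ and put $s_u(\theta)=s_w(\theta)\mathbin{\triangle}\{a\}$.

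The parity changes exactly when the membership of $\theta$ changes, so $u$ satisfies (P). Only agents outside $C$ were added or removed, so $u\sim_C w$. Finally, $\varphi\notin X_u$. ∎

**Lemma 3.** *If $E\subseteq F$, $\Box_E\gamma\in X_w$ and $\Box_F\varphi\notin X_w$, then there are states $v,u$ with*
$$w\sim_F v\sim_{\overline E}u,\qquad \mathsf K_E\gamma\in X_u,\qquad\mathsf K_F\varphi\notin X_u .$$

*Proof.* For $C=E$, $I=F\setminus E$ and $A=\overline F$, axiom (CIA) reads
$$\mathsf K_F\mathsf K_{\overline E}(\mathsf K_E\gamma\to\mathsf K_F\varphi)\to(\Box_E\gamma\to\Box_F\varphi).$$
Its consequent is not in $X_w$, so neither is its antecedent. Apply Lemma 2 twice. ∎

### The mechanism

Put $\pi(p)=\{w:p\in X_w\}$ and $\Delta=\Phi$, and define
$$(w,E,\delta,u)\in M\iff w\sim_{\overline E}u\ \text{ and }\ \bigl(\Box_E\delta\notin X_w\ \text{ or }\ \mathsf K_E\delta\in X_u\bigr).$$

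Concealment holds by definition. For nontermination, take $u=w$ if $\Box_E\delta\notin X_w$. Otherwise apply Lemma 3 with $\gamma=\delta$, $F=\mathcal A$ and $\varphi=\bot$, as (NT) allows. This gives $w\sim_{\mathcal A}v\sim_{\overline E}u$ with $\mathsf K_E\delta\in X_u$. Then $w\sim_{\overline E}u$, so $(w,E,\delta,u)\in M$. We have therefore defined a clandestine game.

**Lemma 4.** *For every formula $\varphi$ and every state $w$, we have $w\Vdash\varphi$ if and only if $\varphi\in X_w$.*

*Proof.* We use induction on formulas. Variables and Boolean connectives are immediate. Assume the claim for $\varphi$ at all states. By Lemma 2, it holds for $\mathsf K_F\varphi$ at all states. It remains to treat $\Box_F\varphi$. By (SI), Lemma 2 and the symmetry of $\sim_E$,
$$\text{if }w\sim_E v,\text{ then }X_w\text{ and }X_v\text{ agree on every formula }\Box_E\delta. \tag{$\dagger$}$$

*Suppose $\Box_F\varphi\in X_w$.* Then $F\ne\varnothing$ by (EC). Let $w\sim_F v$ and $(v,F,\varphi,u)\in M$. By $(\dagger)$ we have $\Box_F\varphi\in X_v$, so $\mathsf K_F\varphi\in X_u$ by the definition of $M$. Thus $u\Vdash\mathsf K_F\varphi$, and $(F,\varphi)$ is a witness.

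*Suppose $\Box_F\varphi\notin X_w$.* Let $\varnothing\ne E\subseteq F$ and $\delta\in\Delta$. Put
$$\gamma=\begin{cases}\delta&\text{if }\Box_E\delta\in X_w,\\ \top&\text{otherwise.}\end{cases}$$
Then $\Box_E\gamma\in X_w$, since $\Box_E\top$ is a theorem by necessitation. Take $v$ and $u$ from Lemma 3. In the first case, $\mathsf K_E\delta\in X_u$. In the second case, $\Box_E\delta\notin X_v$ by $(\dagger)$, since $w\sim_F v$ and $E\subseteq F$. Either way, $(v,E,\delta,u)\in M$. But $w\sim_F v$ and $u\nVdash\mathsf K_F\varphi$, so $(E,\delta)$ is not a witness. ∎

By Lemma 4, the state $w_0$ satisfies all of $\Gamma$ and does not satisfy $\varphi_0$. This completes the proof of the theorem. ∎

## 5. A by-product: finite countermodels

This section is not needed for the theorem. Unlike the tree of [1], our set of states becomes finite once there are finitely many agents and we keep only finitely many formulas.

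**Corollary.** *Fix a finite set $\mathcal A$. Every unprovable formula $\varphi_0$ with $n$ subformulas fails in a game with $2^{O(n^2)}$ states and $O(n)$ operations. Hence provability is decidable.*

*Proof.* Let $\Sigma$ consist of the subformulas of $\varphi_0$, of $\Box_{\mathcal A}\bot$, and of $\Box_E\top$ for all $E\subseteq\mathcal A$. Obtain $\Sigma^+$ from $\Sigma$ by adding all subformulas of
$$\mathsf K_E\Box_E\gamma\quad\text{and}\quad\mathsf K_F\mathsf K_{\overline E}(\mathsf K_E\gamma\to\mathsf K_F\varphi),\qquad\text{for }\Box_E\gamma,\ \Box_F\varphi\in\Sigma .$$
Then $|\Sigma|=O(n)$ and $|\Sigma^+|=O(n^2)$. Every formula of the form $\Box_E\delta$ in $\Sigma^+$ lies in $\Sigma$.

Repeat Section 4 for $\Gamma=\varnothing$, with three changes:

- the sets $X_w$ are the intersections of MCSs with $\Sigma^+$;
- $s_w$ is defined only on the formulas $\mathsf K_D\psi\in\Sigma^+$;
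- $\Delta=\Sigma$.

There are at most $2^{(|\mathcal A|+1)|\Sigma^+|}$ states. Lemma 2 holds for $\mathsf K_C\varphi\in\Sigma^+$: in its second half, apply Lemma 1 to any MCS $X$ with $X\cap\Sigma^+=X_w$, and put $X_u=Y\cap\Sigma^+$.

Lemma 3 and $(\dagger)$ then hold for $\Box$-formulas in $\Sigma$, since their proofs apply Lemma 2 only within $\Sigma^+$. Other $\Box$-formulas belong to no $X_w$, so $(\dagger)$ is trivial for them. The proofs of nontermination and of Lemma 4, for formulas in $\Sigma$, are unchanged. So $\varphi_0$ fails at $w_0$.

To decide whether a formula is provable, check the finitely many games within these bounds, up to isomorphism and with valuations restricted to the variables of the formula. ∎

**Remark.** If $\mathcal A$ is infinite, the formula $\mathsf K_{\mathcal A}p\to\Box_{\mathcal A}p$ has a countermodel but no finite one.

For a countermodel, take the subsets of $\mathcal A$ as states, with $w\sim_a u$ iff $a\notin w\mathbin\triangle u$. Let there be one operation, by which coalition $E$ moves $w$ to $w\mathbin\triangle E$, and let $\pi(p)=\{\varnothing\}$. The formula fails at the state $\varnothing$.

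Now suppose that it fails at a state $w$ of any game, and fix an operation $\delta$. For each agent $a$, the pair $(\{a\},\delta)$ is not a witness. By concealment, there is a state $u_a\sim_{\mathcal A\setminus\{a\}}w$ with $u_a\nVdash\mathsf K_{\mathcal A}p$. Since $w\Vdash\mathsf K_{\mathcal A}p$, agent $a$ is the unique agent who distinguishes $u_a$ from $w$. The states $u_a$ are therefore pairwise distinct, and the game is infinite.
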